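# A SHORT PROOF OF THE GENERAL NONCONVEX LARGE DEVIATION LOWER BOUND

Claude

*Autonomous unpublished manuscript*

We give a short proof of de Acosta's abstract large deviation lower bound with nonconvex rate function, under fewer hypotheses. The only substantial tool is Schauder's fixed point theorem, which we show to be, in turn, a consequence of the lower bound.

## 1. Introduction.

In [3] and [4], de Acosta studied random vectors $Y_n$ in a space $E$ for which

$$\mathbf E\exp[\langle Y_n,\xi\rangle-\Phi_n(Y_n,\xi)]=1,\qquad a_n^{-1}\Phi_n(x,a_n\xi)\to\Phi(x,\xi),$$

where $\xi$ ranges over a space of continuous linear functionals. The natural rate function is $I(x)=\Phi^*(x,x)$, with $\Phi^*(x,\cdot)$ the convex conjugate of $\Phi(x,\cdot)$. The main result of [4], Theorem 2.2 there, is the lower bound with this rate function.

Call $x$ a *smooth point* if $x=\nabla\Phi(x,\xi)$ for some $\xi$, the gradient being taken in the second variable. At a smooth point the lower bound follows by a change of measure. The difficulty is to produce a smooth point close to a given point $y$, with little increase in $I$.

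In [4] this is done by sending $x$ to the minimizer of $\Phi^*(x,\cdot)$ on a small ball about $y$, and taking a fixed point of this map. A theorem on dominating points ([4], Lemma 2.6) is needed to show that the minimizer is unique and is a gradient. Zabell's theorem on Mosco convergence [10] is needed to show that it depends continuously on $x$. The proof is then completed by applying the upper bound theorem to the tilted measures and following [3]. We know of no other proof in the literature.

The purpose of this note is to show that these results can be dispensed with. We prescribe the tilt as an explicit affine function of $x$,

$$\xi(x)=-\sum_{i=1}^m\langle x-y,\eta_i\rangle\,\eta_i ,$$

and solve $x=\nabla\Phi(x,\xi(x))$. A solution is a smooth point by definition, and the definition of $\Phi^*$ gives

$$I(x)+\sum_{i=1}^m\langle x-y,\eta_i\rangle^2\le\Phi^*(x,y).$$

For suitable $\eta_i$, this one inequality both bounds $I(x)$ and keeps $x$ near $y$.

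Section 2 contains the complete proof. It uses no result of [3] or [4], and it does not need the weak\* semicontinuity and separability assumptions that were made in [4] for the sake of Mosco convergence. Section 3, which is not needed for the proof, shows that the theorem implies Schauder's theorem. In this sense the one remaining tool cannot be avoided.

Several ideas below have earlier sources. The plan of finding smooth points by a fixed point theorem and then tilting is that of [4]. Part (b) of our proof is a direct form of the change of measure argument in [3] and [4], including the use of the Cauchy–Schwarz inequality; for the convex case see [1] and [5], Section 4.5. The choice of $\xi(x)$ is modeled on Moreau's proximal map [7]: if $\Phi$ does not depend on $x$, a solution minimizes $\Phi^*+\frac12\sum_i\langle\cdot-y,\eta_i\rangle^2$. Composing a compact map with a radial retraction is the usual device for proving Schaefer's fixed point theorem [9]. Finally, a related approximation theorem for monotone bifunctions is obtained in [2] from an Ekeland-type principle; no monotonicity is assumed here.

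## 2. The general lower bound.

Let $E$ be a real Banach space and $\mathcal E$ the $\sigma$-algebra generated by its balls. Compact sets belong to $\mathcal E$, being countable intersections of finite unions of balls. Let $F$ be a subspace of $E^*$ consisting of $\mathcal E$-measurable functionals, and let $E_0$ be a closed subspace of $E$ whose points are separated by $F$.

Let $0<a_n\to\infty$, let $\Phi_n,\Phi:E\times F\to\mathbf R$, and let $Y_n$ be an $(E,\mathcal E)$-valued random vector on $(\Omega_n,\mathcal A_n,\mathbf P_n)$. For $x,z\in E$, $D\subset E$ and $l\ge0$, put

$$\Phi^*(x,z)=\sup_{\xi\in F}[\langle z,\xi\rangle-\Phi(x,\xi)],\qquad I(x)=\Phi^*(x,x),$$

$$K(D,l)=\text{the closure of }\{z\in E:\Phi^*(x,z)\le l\text{ for some }x\in D\}.$$

We number the conditions as in [4].

**THEOREM 2.1.** *Assume the following, where $\xi$ denotes an arbitrary element of $F$.*

- **(C1)** *$\Phi_n(\cdot,\xi)$ is $\mathcal E$-measurable for every $n$.*
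- **(C2)** *$\Phi(\cdot,\xi)$ is $\mathcal E$-measurable and continuous, and $\Phi(\cdot,0)=0$.*
- **(C3)** *$a_n^{-1}\Phi_n(\cdot,a_n\xi)\to\Phi(\cdot,\xi)$ uniformly on compact sets.*
- **(C4)** *$\mathbf E_n\exp[\langle Y_n,\xi\rangle-\Phi_n(Y_n,\xi)]=1$ for every $n$.*
- **(C5)** *For every $b>0$ there is a compact $K\subset E$ with $\mathbf P_n\{Y_n\notin K\}\le e^{-ba_n}$ for all large $n$.*
- **(C6)** *$\limsup_n\sup_{x\in E}|a_n^{-1}\Phi_n(x,a_n\xi)|<\infty$.*
- **(C7)** *Each $x$ with $I(x)<\infty$ has a neighborhood $U$ such that $K(U,l)$ is a compact subset of $E_0$ for all $l\ge0$.*
- **(C9)** *For each $x\in E$, $\Phi(x,\cdot)$ is convex and $E_0$-Gâteaux differentiable: there is $\nabla\Phi(x,\xi)\in E_0$ such that $\frac{d}{dt}\Phi(x,\xi+t\eta)|_{t=0}=\langle\nabla\Phi(x,\xi),\eta\rangle$ for all $\eta\in F$.*
- **(C10)** *At most one $x\in E_0$ satisfies $x=\nabla\Phi(x,\xi)$.*
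- **(C11)** *If $I(x_0)<\infty$ and $\varepsilon>0$, there is $y$ with $\|y-x_0\|<\varepsilon$ and $I(y)\le I(x_0)+\varepsilon$ such that the restriction of $\Phi^*(\cdot,y)$ to $E_0$ is upper semicontinuous at $y$.*

*Then every $A\in\mathcal E$ satisfies*

$$\liminf_n a_n^{-1}\log\mathbf P_n\{Y_n\in A\}\ge-\inf_{x\in A^\circ}I(x),$$

*and the sets $\{I\le l\}$, $l\ge0$, are compact.*

**REMARK 2.2.** Theorem 2.2 of [4] has the same conclusion under these hypotheses and three further ones:

- $E_0$ is separable and $F=E_0^*$;
- condition 8 there: $\Phi$ is sequentially lower semicontinuous on $E_0\times F$ for the product of the norm and weak\* topologies;
- the second half of condition 9 there: $t\mapsto\Phi(x,t\xi)$ has a continuous derivative for $x\in E_0$.

It is therefore contained in Theorem 2.1.

We record some immediate consequences of the hypotheses. By (C2), $\Phi^*\ge0$, and $\Phi^*$ is lower semicontinuous on $E\times E$ as a supremum of continuous functions. By (C7),

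$$I(x)<\infty\quad\Longrightarrow\quad x\in E_0. \tag{2.1}$$

The concave function $\eta\mapsto\langle z,\eta\rangle-\Phi(x,\eta)$ attains its maximum at $\xi$ exactly when all its directional derivatives vanish there. Since $F$ separates the points of $E_0$, it follows that for $x\in E$, $z\in E_0$ and $\xi\in F$,

$$z=\nabla\Phi(x,\xi)\quad\Longleftrightarrow\quad\Phi^*(x,z)=\langle z,\xi\rangle-\Phi(x,\xi). \tag{2.2}$$

The proof rests on two lemmas.

**LEMMA 2.3** (Schauder). *A continuous map of a Banach space into a compact subset of itself has a fixed point.*

This is the usual statement for compact convex sets ([8], Theorem 5.28), applied to the closed convex hull of the range.

**LEMMA 2.4.** *Assume* (C2), (C3), (C6) *and* (C9). *Let $D\subset E$ be such that every $K(D,l)$ is a compact subset of $E_0$. Let $x\mapsto\xi(x)$ be a bounded continuous map of $D$ into a finite-dimensional subspace $H$ of $F$. Then $g(x)=\nabla\Phi(x,\xi(x))$ is a continuous map of $D$ into some $K(D,l)$.*

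PROOF. The convex function $\Psi(\eta)=\sup_{x\in E}\Phi(x,\eta)$ is finite by (C3) and (C6), hence bounded on each ball of $H$. By convexity and $\Phi(x,0)=0$,

$$-\Psi(-\eta)\le\Phi(x,\eta)\le\Psi(\eta).$$

Thus the convex functions $\Phi(x,\cdot)$, $x\in E$, are uniformly bounded on each ball of $H$, and therefore uniformly Lipschitz on each ball of $H$. With (C2), this shows that $x\mapsto\Phi(x,\xi(x))$ is continuous.

By (2.2) and convexity,

$$\Phi^*(x,g(x))=\langle g(x),\xi(x)\rangle-\Phi(x,\xi(x))\le\Phi(x,2\xi(x))-2\Phi(x,\xi(x)).$$

The right side is bounded on $D$, so $g$ takes its values in some $K(D,l)$. By (2.2) again, the graph of $g$ is

$$\{(x,z)\in D\times E_0:\Phi^*(x,z)\le\langle z,\xi(x)\rangle-\Phi(x,\xi(x))\},$$

which is closed in $D\times E_0$. A map with closed graph and values in a compact set is continuous. $\square$

PROOF OF THEOREM 2.1. (a) *If $I(x_0)<\infty$ and $\varepsilon>0$, there is a smooth point $x$ with $\|x-x_0\|<2\varepsilon$ and $I(x)\le I(x_0)+2\varepsilon$.*

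Put $c=I(x_0)+2\varepsilon$ and take $y$ from (C11). Then $I(y)<c$, and $y\in E_0$ by (2.1). By (C7) and (C11), we can choose $0<\delta<\varepsilon$ so that, for $D=\{x\in E_0:\|x-y\|\le\delta\}$, every $K(D,l)$ is a compact subset of $E_0$ and

$$\Phi^*(x,y)\le c\qquad\text{for all }x\in D. \tag{2.3}$$

Let $r:E_0\to D$ be the radial retraction,

$$r(z)=y+\frac{z-y}{t(z)},\qquad t(z)=\max\{1,\|z-y\|/\delta\}.$$

The set $S=\{x\in r(K(D,c)):\|x-y\|=\delta\}$ is a compact subset of $E_0\setminus\{y\}$. It is covered by the open sets $\{x:\langle x-y,\eta\rangle^2>c\}$, $\eta\in F$, and hence by those corresponding to finitely many $\eta_1,\dots,\eta_m$. Define

$$\xi(x)=-\sum_{i=1}^m\langle x-y,\eta_i\rangle\,\eta_i,\qquad q(x)=\sum_{i=1}^m\langle x-y,\eta_i\rangle^2 .$$

Then $\langle x-y,\xi(x)\rangle=-q(x)$, and $q>c$ on $S$.

Let $g(x)=\nabla\Phi(x,\xi(x))$ for $x\in D$. By Lemmas 2.3 and 2.4, the map $g\circ r:E_0\to E_0$ has a fixed point $z$. Put $x=r(z)$, so that $z=\nabla\Phi(x,\xi(x))$ and $z-y=t(z)(x-y)$. By (2.2) and (2.3),

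$$
\begin{aligned}
0\le\Phi^*(x,z)&=\langle y,\xi(x)\rangle-\Phi(x,\xi(x))+\langle z-y,\xi(x)\rangle\\
&\le\Phi^*(x,y)-t(z)\,q(x)\\
&\le c-q(x).
\end{aligned}\tag{2.4}
$$

Hence $z\in K(D,c)$ and $q(x)\le c$. So $x$ lies in $r(K(D,c))$ but not in $S$, which means that $\|x-y\|<\delta$. This forces $z=x$. Thus $x$ is a smooth point, $\|x-x_0\|<2\varepsilon$, and (2.4) gives $I(x)\le c$.

(b) *If $A\in\mathcal E$ and $x\in A^\circ$ is a smooth point, then $\liminf_n a_n^{-1}\log\mathbf P_n\{Y_n\in A\}\ge-I(x)$.*

Let $x=\nabla\Phi(x,\xi)$, and let $V\subset A$ be an open ball centered at $x$. For $\eta\in F$, put

$$h_\eta(u)=\langle u,\eta\rangle-\Phi(u,\eta),\qquad M_n(\eta)=\exp[\langle Y_n,a_n\eta\rangle-\Phi_n(Y_n,a_n\eta)].$$

Then $\mathbf E_nM_n(\eta)=1$ by (C4). By (C3), for fixed $\eta$ and compact $K$,

$$M_n(\eta)=\exp[a_n(h_\eta(Y_n)+o(1))]\qquad\text{uniformly on }\{Y_n\in K\}. \tag{2.5}$$

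By (C6), there is $C>0$ such that $M_n(\xi)^2\le e^{Ca_n}M_n(2\xi)$ for large $n$. Take $K$ from (C5) with $b=C+2$. By the Cauchy–Schwarz inequality, for large $n$,

$$\mathbf E_n[M_n(\xi);Y_n\notin K]\le e^{-a_n}. \tag{2.6}$$

Next, $I(u)>h_\xi(u)$ for every $u\ne x$. Indeed, equality would give $u\in E_0$ by (2.1), then $u=\nabla\Phi(u,\xi)$ by (2.2), and then $u=x$ by (C10). Since $I=\sup_\eta h_\eta$, the open sets $\{h_\eta>h_\xi+2\gamma\}$, with $\eta\in F$ and $\gamma>0$, cover the compact set $K\setminus V$. So there are $\zeta_1,\dots,\zeta_k\in F$ and $\gamma>0$ with $\max_j h_{\zeta_j}>h_\xi+2\gamma$ on $K\setminus V$. By (2.5), for large $n$,

$$\mathbf E_n[M_n(\xi);Y_n\in K\setminus V]\le e^{-\gamma a_n}\sum_{j=1}^k\mathbf E_nM_n(\zeta_j)=ke^{-\gamma a_n}. \tag{2.7}$$

As $M_n(\xi)$ has mean one, (2.5)–(2.7) give, for large $n$,

$$\tfrac12\le\mathbf E_n[M_n(\xi);Y_n\in K\cap V]\le\mathbf P_n\{Y_n\in A\}\exp\Big[a_n\Big(\sup_V h_\xi+o(1)\Big)\Big].$$

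When the radius of $V$ tends to zero, $\sup_V h_\xi$ tends to $h_\xi(x)$, which equals $I(x)$ by (2.2). This proves (b).

(c) Let $x_0\in A^\circ$ with $I(x_0)<\infty$. For small $\varepsilon$, the smooth point given by (a) lies in $A^\circ$, so (b) yields

$$\liminf_n a_n^{-1}\log\mathbf P_n\{Y_n\in A\}\ge-I(x_0)-2\varepsilon.$$

The lower bound follows. Finally, given $l\ge0$, take $K$ from (C5) with $b=l+1$. The lower bound for the open set $K^c\in\mathcal E$ shows that $I\ge l+1$ on $K^c$. Hence the closed set $\{I\le l\}$ is contained in $K$ and is compact. $\square$

## 3. Application to fixed points.

We now show that a map without fixed points produces a counterexample to the lower bound.

**PROPOSITION 3.1.** *Let $W$ be a separable Banach space, and let $f:W\to W$ be continuous, with bounded range and no fixed point. Take $E=E_0=\mathbf R\times W$ and $F=E^*$. There are $\Phi_n$, $\Phi$ and $Y_n$ for which the lower bound fails, although all the conditions in Theorem 2.1 and Remark 2.2 hold, except possibly* (C7). *If $f(W)$ is relatively compact, then* (C7) *holds as well.*

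PROOF. Write $x=(t,u)$, $p=(1,0)$, $\rho(t)=t(1-2t)$ and $\theta(t)=\min\{1,\frac12+|t|\}$. Put

$$v(x)=\begin{cases}\Big(1,\ \rho(t)\,f\big(u/(t\rho(t))\big)\Big),&0<t<\frac12,\\[2pt] p,&\text{otherwise.}\end{cases}$$

Since $f$ is bounded and continuous, so is $v$. Let $a_n=n$, $Y_n\equiv p$, and

$$\Phi(x,\xi)=\log\big[1-\theta(t)+\theta(t)e^{\langle v(x),\xi\rangle}\big],\qquad\Phi_n(x,\xi)=n\Phi(x,\xi/n).$$

For $t\ge\frac12$ we have $\Phi(x,\xi)=\langle p,\xi\rangle$. Conditions (C1)–(C6) and (C9) are now immediate. So are those in Remark 2.2, because weak\* convergent sequences are bounded.

Since $\Phi(x,\xi)\le\max\{0,\langle v(x),\xi\rangle\}$, the Hahn–Banach theorem gives

$$\Phi^*(x,z)<\infty\quad\Longrightarrow\quad z=s\,v(x)\text{ for some }s\in[0,1]. \tag{3.1}$$

This implies (C7) when $f(W)$ is relatively compact.

Suppose $I(x)<\infty$. By (3.1), $x=t\,v(x)$ and $t\in[0,1]$. If $0<t<\frac12$, then $u/(t\rho(t))$ is a fixed point of $f$, which is excluded. If $t=0$, then $x=0$. If $t\ge\frac12$, then $\Phi(x,\cdot)=\langle p,\cdot\rangle$, so $x=p$. Thus $I=\infty$ outside $\{0,p\}$.

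Every smooth point has finite rate, and $\nabla\Phi(x,\xi)$ is a positive multiple of $v(x)\ne0$. So $p$ is the only smooth point, and (C10) holds. Also,

$$\Phi^*(x,0)=-\log(\tfrac12-|t|)\quad\text{for }|t|<\tfrac12,\qquad\Phi^*(x,p)=0\quad\text{for }t\ge\tfrac12,$$

so (C11) holds with $y=x_0$. The open set $A=E\setminus\{p\}$ has $\mathbf P_n\{Y_n\in A\}=0$, whereas $\inf_A I=I(0)=\log2$. $\square$

**REMARK 3.2.** 1. Theorem 2.1, and already Theorem 2.2 of [4], implies Lemma 2.3. Indeed, a counterexample to the lemma could be restricted to the closed linear span of its range, which is separable, and Proposition 3.1 would then contradict the theorem.

2. Unlike condition 8 of [4], condition (C7) cannot be omitted. To see this, take $W=\ell^2$ and let $f$ be the radial retraction onto the unit ball followed by the map $u\mapsto(\sqrt{1-\|u\|^2},u_1,u_2,\dots)$. This familiar variant of Kakutani's example [6] has no fixed point.
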